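\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[shortlabels]{enumitem}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\CO}{\mathcal O}
\newcommand{\CI}{\mathcal I}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A multiplicity formula for Hasse invariants]{A multiplicity formula for Hasse invariants along Ekedahl--Oort strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of vanishing of every $\mu$-ordinary Hasse invariant along every Ekedahl--Oort stratum, for all reductive groups and all primes. It is the minimum of a weight function on the quantum Bruhat graph.
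\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $\kappa$ of characteristic $p$, with Weyl group $W$ and simple roots $\Delta$. Let $P_I=U_IL_I$ and $P_J=U_JL_J$ be standard parabolic subgroups, and let $\varphi:L_I\to L_J$ be a $q$-Frobenius isogeny. Following \cite{PWZ11}, the zip group
\[
E=\{(ul,\,u'\varphi(l)) : u\in U_I,\ u'\in U_J,\ l\in L_I\}
\]
acts on $G$ by $(a,b)\cdot g=agb^{-1}$. Its orbits $G^w$ are indexed by the set ${}^IW$ of minimal representatives of $W_I\backslash W$. A \emph{Hasse invariant} is a nonzero section of a line bundle on $[E\backslash G]$, that is, a nonzero $E$-semi-invariant regular function on $G$.

For $p>2$, the special fiber of a Shimura variety of Hodge type with hyperspecial level admits a smooth morphism to such a stack \cite{Zha18}. Its fibers are the Ekedahl--Oort strata. The classical Hasse invariant and the $\mu$-ordinary Hasse invariants of \cite{GN17,KW18} are pulled back along this morphism. Smooth morphisms preserve orders of vanishing, so these orders can be computed on $G$.

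We ask for the order at every point. For modular curves the zeros are simple, by Igusa's theorem, and for Siegel varieties the order is the $a$-number. For suitable Calabi--Yau families, Ogus \cite{Ogu01} identified it with the position of the conjugate line in the Hodge filtration. Reppen \cite{Rep23} treated Hilbert modular varieties. Goldring and Reppen \cite{GR} formulated \emph{Ogus's principle} for general groups and verified it for several families of Shimura varieties.

Less is known when the ordinary locus is empty. The order at the generic points of the vanishing locus is understood, see \cite{KW18,IK21}. On Picard modular surfaces at an inert prime, the supersingular locus has multiplicity $p+1$ at the superspecial points \cite{Vol10,dSG16}. Singularities of closures of strata are studied in \cite{KLR}. To our knowledge, no formula for an arbitrary group and an arbitrary stratum was known. We prove one here.

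Put $z=w_Iw_0$ and $I^*=-w_0I=z^{-1}I$. The open orbit is $G^z$. The $E$-stable prime divisors are the closures $D_\alpha$ of $G^{zs_\alpha}$, for $\alpha\in\Delta\setminus I^*$. The map $\beta\mapsto\varphi(z\beta)$ is a bijection $\sigma:I^*\to J$, and it induces an isomorphism $\sigma:W_{I^*}\to W_J$. For a Shimura variety, $\sigma$ is the action of Frobenius. To an effective divisor $D=\sum n_\alpha D_\alpha$ we attach the dominant weight $\chi_D$ determined by
\begin{equation}\label{eq:chi}
\la\chi_D,\alpha^\vee\ra=n_\alpha\quad(\alpha\in\Delta\setminus I^*),\qquad
\la\chi_D,\beta^\vee\ra=q\la\chi_D,\sigma(\beta)^\vee\ra\quad(\beta\in I^*).
\end{equation}
Write $\mult_w(D)$ for the multiplicity of $D$ at any point of $G^w$. If $D$ is the divisor of a Hasse invariant, this is its order of vanishing.

\begin{theorem}\label{main}
Let $D$ be an effective $E$-stable divisor, let $\chi=\chi_D$, and let $w\in{}^IW$. Then
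\begin{equation}\label{eq:main}
\mult_w(D)=\min_{y\in W_{I^*}}\big\la\chi,\ \wt(zy,\,w\sigma(y))\big\ra .
\end{equation}
The minimum is explicit in the following cases.
\begin{enumerate}[(i)]
\item Suppose that $J=I^*$, and let $\mu$ be a dominant cocharacter with centralizer $L_I$. Then
\[
\mult_w(D)=\la\chi,\wt(w_0,w)\ra\le\la w\chi-w_0\chi,\mu\ra .
\]
If the root system is irreducible and $D\ne0$, equality holds for all $w$ if and only if $\mu$ is minuscule.
\item Consider a unitary group of signature $(r,s)$ at an inert prime, with $r>s\ge1$, and let $D$ be the reduced complement of the open stratum. View $w$ as a permutation, and put
\[
k=\#\{i>r: w(i)>r\},\qquad e=\#\{s-k<i\le r: w(i)>r\}.
\]
Then $\mult_w(D)=qk+\max(k,e)$.
\end{enumerate}
\end{theorem}

Here $\wt(\cdot,\cdot)$ is the weight of a shortest path in the quantum Bruhat graph, see \S\ref{sec:qbg}. The number $\la w\chi-w_0\chi,\mu\ra$ is the position of the conjugate line in the Hodge filtration of the representation of highest weight $\chi$, the lowest weight being placed in degree $0$. So part (i) says exactly when Ogus's principle holds in this setting. Its positive direction is elementary and overlaps with the works cited above.

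Formula \eqref{eq:main} also gives the singular locus of each $D_\alpha$: it is the union of the strata on which the minimum is at least $2$. We do not assume that $\varphi$ extends to $G$. Hence the formula applies as well to the zip data that \cite{SYZ21} attaches to Kottwitz--Rapoport strata at parahoric level.

\subsection{Strategy}
Our model is Sadhukhan's dimension formula for closed affine Deligne--Lusztig varieties of parahoric level \cite{Sad24}, which builds on work of He and Yu. That paper turns a geometric invariant into a minimum of distances in the quantum Bruhat graph. It controls those distances by induction along affine simple reflections, using a lemma of \cite{LNSSS15}. It then finds the extremal value from a factorization of $w_0$ into the least possible number of reflections. We use the same three steps, with orders of vanishing in place of dimensions.

In \S\ref{sec:red} we compare a Hasse invariant $f$ with a finite family of generalized minors, indexed by $W_{I^*}$. Each minor is a torus weight component of $f$, which bounds the order of $f$ from above. Conversely, along a general arc $f$ agrees up to a unit with one of the minors, after a change of frame. The frame is provided by the canonical filtration, in the group-theoretic form familiar from \cite{PWZ11,Kos18}. The essential point is that it exists without ramifying the arc.

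The orders of the minors along Bruhat cells satisfy the same recursion under affine simple reflections as the function $\wt$, and this determines them. We evaluate the minimum for unitary groups in \S\ref{sec:unitary}, and for $J=I^*$ in \S\ref{sec:long}. The shape of \eqref{eq:main} was also suggested by the formulas for generic Newton points in \cite{Mil21,Sch22}, which we do not use.

\section{Preliminaries}

\subsection{Group-theoretic notation}
Fix $T\subset B=TU$, with opposite unipotent subgroup $U^-$, roots $\Phi$, positive roots $\Phi^+$ and root homomorphisms $u_\gamma$. For $S\subset\Delta$ we have the standard parabolic $P_S=U_SL_S$, the root system $\Phi_S$, and the Weyl group $W_S$ with longest element $w_S$. A dot denotes a lift from $W$ to $G$. We use the standard inclusion
\begin{equation}\label{eq:bruhat}
B\dot wB\dot vB\subset\bigcup_{v'\le v}B\dot w\dot v'B .
\end{equation}

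For a dominant character $\chi$ of $T$, the \emph{principal minor} $h_\chi$ is the regular function on $G$ with $h_\chi(n^-\tau n)=\chi(\tau)$ for $n^-\in U^-$, $\tau\in T$, $n\in U$. The following facts are standard, see \cite[II.1--II.2]{Jan03}.
\begin{enumerate}[(M1)]
\item Let $h\neq 0$ be regular, left $U^-$-invariant and right $U$-invariant, with $h(g\tau)=\chi(\tau)h(g)$. Then $\chi$ is dominant and $h$ is a multiple of $h_\chi$.
\item If $\la\chi,\beta^\vee\ra=0$ for all $\beta\in S$, then $\chi$ extends to $L_S$, and $h_\chi(lgl')=\chi(l)\chi(l')h_\chi(g)$ for $l,l'\in L_S$.
\end{enumerate}

\subsection{Zip strata}
By a $q$-Frobenius isogeny we mean the $q$-Frobenius of $L_I$ followed by an isomorphism onto $L_J$, where $q>1$ is a power of $p$. Thus $d\varphi=0$. We assume $\varphi(T)=T$ and $\varphi(B\cap L_I)=B\cap L_J$. Every zip datum with such an isogeny takes this form after a translation \cite[\S3]{PWZ11}. We also write $\varphi$ for the induced maps $\Phi_I\to\Phi_J$ and $W_I\to W_J$. For $\beta\in\Phi_I$ we have
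\[
\varphi(u_\beta(c))=u_{\varphi\beta}(c_\beta c^q)\ \text{ with } c_\beta\in\kappa^\times,\qquad \varphi\circ\beta^\vee=q\,(\varphi\beta)^\vee .
\]

Suppose for example that $(G,B,T)$ is defined over $\mathbb F_q$, with Frobenius $\Fr$. The zip datum of a cocharacter is formed by $P_I$ and the image under $\Fr$ of the opposite parabolic. Right multiplication by $\Fr(\dot z)$ brings it to our form, with $\varphi(l)=\Fr(\dot z^{-1}l\dot z)$. Then $\sigma$ is the action of $\Fr$ on $I^*$.

\begin{theorem}[{\cite[\S5 and \S7]{PWZ11}}]\label{pwz}
The $E$-orbits in $G$ are the sets $G^w=E\cdot(B\dot wB)$ for $w\in{}^IW$. They are distinct, and $\dim G^w=\dim P_I+\ell(w)$.
\end{theorem}

The longest element of ${}^IW$ is $z$. The elements of length $\ell(z)-1$ are the $zs_\alpha$ with $\alpha\in\Delta\setminus I^*$. We have
\begin{equation}\label{eq:z}
z\Phi^+=\Phi_I^+\cup(\Phi^-\setminus\Phi_I).
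\end{equation}

Let $I_0^*$ be the largest subset of $I^*$ with $\sigma(I_0^*)=I_0^*$, and put $I_0=zI_0^*$. Then $\varphi(I_0)=I_0^*$. Since $\sigma$ is injective, the sequence $\beta,\sigma\beta,\sigma^2\beta,\dots$ leaves $I^*$ unless $\beta\in I_0^*$. Hence \eqref{eq:chi} has a unique solution as a linear form on the coroot lattice. This solution is dominant and vanishes on the coroots of $I_0^*$. All our assertions are homogeneous in $D$ and $\chi_D$, so we may treat $\chi_D$ as a character of $T$.

\subsection{Orders of vanishing}\label{sec:ord}
Put $\CO=\kappa[[t]]$ and $F=\kappa((t))$. An \emph{arc} is an element $g\in G(\CO)$, and its center is $g(0)$. For a nonzero regular function $f$, its order $\ord_xf$ at a point $x$ is the least value of $\val f(g)$ over arcs centered at $x$. The least value is attained by an arc whose generic point lies in any prescribed dense open set: take a line in a general direction in formal coordinates at $x$.

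For a subset $C\subset G$ we put $\ord_Cf=\min_{x\in C}\ord_xf$. Let $\CI\subset G(\CO)$ be the Iwahori subgroup of arcs centered in $B$.

\subsection{Quantum Bruhat graphs}\label{sec:qbg}
The quantum Bruhat graph \cite{BFP99} has vertex set $W$. For $\beta\in\Phi^+$ it has an edge $v\to vs_\beta$ in two cases:
\begin{itemize}
\item if $\ell(vs_\beta)=\ell(v)+1$, an upward edge of weight $0$;
\item if $\ell(vs_\beta)=\ell(v)+1-\la2\rho,\beta^\vee\ra$, a downward edge of weight $\beta^\vee$.
\end{itemize}
By \cite[Lemma 1]{Pos05}, there is a path from any $v$ to any $u$. All shortest ones have the same weight $\wt(v,u)$, and every path from $v$ to $u$ has weight at least $\wt(v,u)$. In particular
\begin{equation}\label{eq:mono}
\wt(v,w_0)=0,\qquad\text{and}\qquad \wt(v',u)\le\wt(v,u)\ \text{ if } v'\le v .
\end{equation}

Let $\overline\Delta$ consist of $\Delta$ and the negatives of the highest roots of the irreducible components of $\Phi$. Put $\epsilon_a=0$ for $a\in\Delta$, and $\epsilon_a=1$ for the other $a\in\overline\Delta$. The affine simple roots are then the functions $a+\epsilon_a$. If $v^{-1}a>0$, then $v\to s_av$ is an edge of weight $\epsilon_av^{-1}a^\vee$ \cite{LNSSS15}.

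\begin{lemma}[{\cite[Lemma 7.7]{LNSSS15}}]\label{diamond}
Let $a\in\overline\Delta$, and suppose that $v^{-1}a>0$ and $u^{-1}a<0$. Some shortest path from $v$ to $u$ starts with $v\to s_av$, and some shortest path ends with $s_au\to u$. Consequently
\[
\wt(v,u)=\wt(s_av,u)+\epsilon_av^{-1}a^\vee=\wt(v,s_au)-\epsilon_au^{-1}a^\vee .
\]
\end{lemma}

\section{Reduction to the quantum Bruhat graph}\label{sec:red}

In \S\ref{sec:lead} and \S\ref{sec:flag} we fix a Hasse invariant $f$, with divisor $D=\sum n_\alpha D_\alpha$. Characters of $E$ factor through $L_I$. So $f$ is left $U_I$-invariant and right $U_J$-invariant, and there is a character $\lambda$ of $L_I$ with
\begin{equation}\label{eq:semi}
f(lg)=\lambda(l)f(g\varphi(l))\qquad(l\in L_I).
\end{equation}
Put $Y=B\dot zB=U_I\dot zB$.

\subsection{The leading term of a Hasse invariant}\label{sec:lead}
Write $f=\sum_\xi f_\xi$, where $f_\xi(g\tau)=\xi(\tau)f_\xi(g)$ for $\tau\in T$. We call the $f_\xi$ the \emph{weight components} of $f$. Choose $\chi$ maximal for the dominance order among the $\xi$ with $f_\xi\ne0$.

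\begin{proposition}\label{lead}
After rescaling $f$, the following hold.
\begin{enumerate}
\item The weight $\chi$ is dominant, $f_\chi(g)=h_\chi(\dot z^{-1}g)$, and $\lambda|_T=z\chi-\chi\circ\varphi$.
\item The functions $f$ and $f_\chi$ agree on $Y$.
\item The weight $\chi$ satisfies \eqref{eq:chi}.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\gamma\in\Phi$ expand $f_\xi(gu_\gamma(c))=\sum_{j\ge0}c^jf_{\xi,\gamma,j}(g)$. Then $f_{\xi,\gamma,j}$ has weight $\xi+j\gamma$. Left translations preserve weights. We first show that

(a) $f_\chi$ is right $U$-invariant.

Let $\gamma\in\Phi^+$ and $c\in\kappa$. The function $g\mapsto f(gu_\gamma(c))$ is a left translate of $f$. Indeed, it equals $f$ if $\gamma\notin\Phi_J$, and otherwise we apply \eqref{eq:semi}. By maximality of $\chi$, its component of weight $\chi+j\gamma$ vanishes for $j\ge1$. That component is a polynomial in $c$, in which the coefficient of $c^j$ is $f_{\chi,\gamma,j}$. This proves (a). Next,

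(b) $f_\chi$ is left invariant under $\dot zU^-\dot z^{-1}$.

By \eqref{eq:z}, this group is generated by $U_I$ and the root groups of the negative $\beta\in\Phi_I$. Invariance under $U_I$ is inherited from $f$. For such a $\beta$ we have $f(u_\beta(c)g)=f(gu_{\varphi\beta}(c'))$ for some $c'\in\kappa$. Since $\varphi\beta<0$ and $\chi$ is maximal, the component of weight $\chi$ on the right is $f_\chi(g)$. This proves (b).

Now (M1) applies to $g\mapsto f_\chi(\dot zg)$ and gives the first two assertions of (1). The third follows by taking the component of weight $\chi$ in \eqref{eq:semi} for $l\in T$.

The function $f$ has no zero on the open orbit, hence none on $Y\cong U_I\times T\times U$. So $f|_Y$ is a scalar times a character of the factor $T$, and only one weight component of $f$ is nonzero on $Y$. Since $f_\chi(\dot z)\neq0$, we get (2).

Let $\beta\in I^*$. As $\lambda$ is a character of $L_I$, we have $\la\lambda,z\beta^\vee\ra=0$. By (1), this is the second equation in \eqref{eq:chi}. It remains to prove that

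(c) $n_\alpha=\la\chi,\alpha^\vee\ra$ for $\alpha\in\Delta\setminus I^*$.

Put $w=zs_\alpha$. The orbit $G^w$ is smooth of codimension one. Its tangent space at $\dot w$ contains $\operatorname{Lie}(P_I)\dot w$, because $d\varphi=0$. It also contains $\dot w\operatorname{Lie}(B)$, because $\dot wB\subset G^w$. The sum of these two spaces has codimension one and misses the root $w(-\alpha)=z\alpha$. Hence the curve $c\mapsto\dot wu_{-\alpha}(c)$ is transverse to $G^w$ at $c=0$. For $c\ne0$ it lies in $B\dot w\dot s_\alpha B=Y$, since $w\alpha>0$. By (2) and a computation in $\mathrm{SL}_2$, the restriction of $f$ to this curve is a nonzero multiple of $c^{\la\chi,\alpha^\vee\ra}$. This proves (c).
\end{proof}

\subsection{The canonical flag along an arc}\label{sec:flag}
The next proposition moves a general arc, by an integral element of $L_I$, to a place where $f$ equals its leading term.

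\begin{proposition}\label{flag}
Let $g\in G(\CO)$ have its generic point in $G^z$. There exist $i\in\CI\cap L_I(\CO)$ and $x\in W_I$ such that $g'=(i\dot x)^{-1}g\,\varphi(i\dot x)$ satisfies $f(g')=h_\chi(\dot z^{-1}g')$.
\end{proposition}

\begin{proof}
Consider $\pi:L_I\times Y\to G$, $(l,y)\mapsto ly\varphi(l)^{-1}$. Its image is $E\cdot Y=G^z$. We claim that

(a) $\pi$ is smooth.

By equivariance it suffices to check this at the points $(1,y)$. Since $d\varphi=0$, the image of the differential there contains $\operatorname{Lie}(P_I)y+y\operatorname{Lie}(B)$. By \eqref{eq:z}, this is the whole tangent space.

Let $R=P_{I_0}\cap L_I$, a parabolic subgroup of $L_I$. Over any algebraically closed extension of $\kappa$, we have:

(b) if $\pi(l,y)=\pi(l',y')$, then $lR=l'R$.

Write $l^{-1}l'\in(B\cap L_I)\dot x(B\cap L_I)$ with $x\in W_I$. As $Y$ is a double coset of $B$, the sets $\dot xY$ and $Y\varphi(\dot x)$ meet. We have $\ell(xz)=\ell(x)+\ell(z)$, so $\dot xY\subset B\dot x\dot zB$. By \eqref{eq:bruhat} it follows that $xz=zv$ for some $v\le\varphi(x)$. Then $\ell(v)\ge\ell(x)=\ell(\varphi(x))$, so $v=\varphi(x)$. Thus $z^{-1}xz\in W_{I^*}$ is fixed by $\sigma$. Its support is $\sigma$-stable, hence contained in $I_0^*$. Therefore $x\in W_{I_0}$, which proves (b).

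By (a), the fiber of $\pi$ over $g\in G(F)$ is a nonempty smooth $F$-scheme. So it has a point $(l,y)$ over a separable closure of $F$. By (b), the point $lR$ of $L_I/R$ is Galois invariant, hence $F$-rational. It extends to an $\CO$-point by properness, and this lifts to some $m\in L_I(\CO)$ by smoothness of $L_I\to L_I/R$. We may multiply $m$ on the right by an element of $B\cap L_I$. The Bruhat decomposition of $m(0)$ therefore lets us assume that $m=i\dot x$ as in the statement.

Now $g'=ry\varphi(r)^{-1}$ with $r=m^{-1}l\in R$. Absorbing the unipotent part of $r$ into $y$, we may assume $r\in L_{I_0}$. Both $\dot z^{-1}r\dot z$ and $\varphi(r)$ lie in $L_{I_0^*}$, and $\chi$ vanishes on the coroots of $I_0^*$. So (M2) gives
\[
h_\chi(\dot z^{-1}g')=\chi(\dot z^{-1}r\dot z)\,\chi(\varphi(r))^{-1}\,h_\chi(\dot z^{-1}y).
\]
The factor in front is a character of $L_{I_0}$. By Proposition \ref{lead}(1) it agrees with $\lambda$ on $T$, so it equals $\lambda(r)$. By Proposition \ref{lead}(2), the right side is $\lambda(r)f(y)=f(g')$.
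\end{proof}

\subsection{Minors along Bruhat cells}
Let $\chi$ be any dominant character. For $v,u\in W$, let $o(v,u)$ be the order of $g\mapsto h_\chi(\dot v^{-1}g)$ along $B\dot uB$. The arcs centered in $B\dot uB$ form the set $\CI\dot uB$, so
\[
o(v,u)=\min_{g\in\CI}\val h_\chi(\dot v^{-1}g\dot u).
\]

\begin{theorem}\label{minor}
We have $o(v,u)=\la\chi,\wt(v,u)\ra$ for all $v,u\in W$.
\end{theorem}

\begin{proof}
Let $a\in\overline\Delta$. Let $V_{\pm}=\{u_{\pm a}(ct^{\pm\epsilon_a}):c\in\kappa\}$, and let $H\subset G(F)$ be the image of $\mathrm{SL}_2(\kappa)$ that these two groups generate. Its Borel subgroup $B_H\supset V_+$ lies in $\CI$, and $\mathcal P=\CI H=H\CI$ is a parahoric subgroup. The standard Weyl element $n\in H$ satisfies
\begin{equation}\label{eq:n}
n\dot v\in \dot s_a\dot v\cdot(v^{-1}a^\vee)(t)^{-\epsilon_a}\,T(\kappa)\qquad(v\in W).
\end{equation}
Suppose that $v^{-1}a>0$ and $u^{-1}a<0$. We show that

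(a) $o(v,u)=o(s_av,u)+\epsilon_a\la\chi,v^{-1}a^\vee\ra=o(v,s_au)-\epsilon_a\la\chi,u^{-1}a^\vee\ra$.

Fix $x\in\{\dot v,n\dot v\}$ and $g\in\CI$. The Laurent coefficients of $\eta\mapsto h_\chi(x^{-1}g\eta\dot u)$ are regular functions on $\mathrm{SL}_2(\kappa)$. So the least valuation of this function on $H$ is attained on the dense subset $B_HV_-$. Since $\dot u^{-1}V_-\dot u\subset U(F)$, the factor $V_-$ does not affect its value. Hence
\[
\min_{g\in\CI}\val h_\chi(x^{-1}g\dot u)=\min_{g\in\mathcal P}\val h_\chi(x^{-1}g\dot u).
\]
The right side is the same for $x=\dot v$ and $x=n\dot v$, because $n\in\mathcal P$. Together with \eqref{eq:n}, this gives the first equality in (a).

For the second, use $\mathcal P=H\CI$, the dense subset $V_-B_H$ and the inclusion $\dot v^{-1}V_-\dot v\subset U^-(F)$. The same argument shows that the minimum does not change when $\dot u$ is replaced by $n\dot u$. Applying \eqref{eq:n} to $u$ finishes the proof of (a).

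Put $\delta(v,u)=o(v,u)-\la\chi,\wt(v,u)\ra$. Suppose that $u^{-1}a<0$. Given any $v$, let $v_+$ be the element of $\{v,s_av\}$ with $v_+^{-1}a>0$. Comparing (a) with Lemma \ref{diamond}, we obtain
\[
\delta(v,u)=\delta(v_+,u)=\delta(v_+,s_au).
\]
So $\delta(\cdot,u)$ vanishes identically if $\delta(\cdot,s_au)$ does. Moreover $\delta(\cdot,w_0)=0$, by \eqref{eq:mono} and the density of $B\dot w_0B$. It remains to see that

(b) every $u$ can be taken to $w_0$ by steps $u\mapsto s_au$ with $u^{-1}a<0$.

Let $\mathfrak a$ be the fundamental alcove, and let $\nu$ be a sufficiently regular dominant element of the coroot lattice. A minimal gallery from $u^{-1}\mathfrak a$ to $w_0\mathfrak a+\nu$ crosses each wall in the direction in which the corresponding positive root increases. Write its alcoves as $x_j^{-1}\mathfrak a$, with $x_j$ in the affine Weyl group, and let $u_j$ be the linear part of $x_j$. At each step, $x_{j+1}$ is obtained from $x_j$ by left multiplication by the reflection in some $a+\epsilon_a$. The affine function $(a+\epsilon_a)\circ x_j$ passes from positive to negative at this step, so its linear part $u_j^{-1}a$ is a negative root. The sequence $(u_j)$ runs from $u$ to $w_0$, which proves (b).
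\end{proof}

\begin{remark}
The proof works in characteristic zero as well. There, $o(v,1)$ is the PBW degree of the extremal weight vector of weight $v\chi$. These degrees were studied by Cherednik and Feigin \cite{CF15}, who computed them for the classical types and $G_2$. Theorem \ref{minor} is closely related to the description of the semi-infinite Bruhat order by the quantum Bruhat graph \cite{INS16}.
\end{remark}

\section{Explicit minimization for unitary groups}\label{sec:unitary}

Let $n=r+s$ with $r>s\ge1$. Up to a central torus we have $G=\mathrm{GL}_n$, with
\[
I=J=\Delta\setminus\{\alpha_r\},\qquad I^*=\Delta\setminus\{\alpha_s\},\qquad \sigma(\alpha_j)=\alpha_{n-j}.
\]
Thus $\sigma(y)=w_0yw_0$ on $W_{I^*}=S_s\times S_r$. The only $E$-stable prime divisor is $D=D_{\alpha_s}$, and \eqref{eq:chi} gives $\chi_D=\varpi_s+q\varpi_r$. We have $z(i)=r+i$ for $i\le s$, and $z(i)=i-s$ for $i>s$. A permutation $w$ lies in ${}^IW$ exactly when $w^{-1}$ is increasing on $[1,r]$ and on $[r+1,n]$. We abbreviate $[1,j]$ to $[j]$.

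\begin{proposition}\label{unitary}
For $w\in{}^IW$, the minimum in \eqref{eq:main} equals $qk+\max(k,e)$, with $k$ and $e$ as in Theorem \ref{main}(ii).
\end{proposition}

\begin{proof}
We use the known formula
\begin{equation}\label{eq:typeA}
\la\varpi_j,\wt(v,u)\ra=\max_{0\le i\le n}\big(|u[j]\cap[i]|-|v[j]\cap[i]|\big),
\end{equation}
which also follows from Theorem \ref{minor}. Indeed, the left side is the valuation of the minor with rows $v[j]$ and columns $u[j]$ of a general element of $\CI$. This is the least number of entries below the diagonal in a matching of these rows and columns. Hall's theorem identifies it with the right side.

Let $S=\{i\le r:w(i)>r\}$ and $N=w[r+1,n]$. Then $|S|=s-k$ and $e=|S\setminus[s-k]|$. Since $w^{-1}$ increases on $[r]$, we have $N\cap[r]=[r-s+k+1,r]$. For $y\in W_{I^*}$ put $C=\sigma(y)[s]$. As $y$ varies, $C$ runs through all $s$-element subsets of $[r]$.

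First take $j=s$. Here $zy[s]=[r+1,n]$ and $w\sigma(y)[s]=w(C)$. The maximum in \eqref{eq:typeA} is attained at $i=r$, so
\[
\la\varpi_s,\wt(zy,w\sigma(y))\ra=|w(C)\cap[r]|=s-|C\cap S|.
\]

Next take $j=r$. The complement of $zy[r]$ is $C'=\{r+1-c:c\in C\}$, and the complement of $w\sigma(y)[r]$ is $N$. So \eqref{eq:typeA} is the maximum of $|C'\cap[i]|-|N\cap[i]|$. It is attained at $i=r-s+k$, so
\[
\la\varpi_r,\wt(zy,w\sigma(y))\ra=|C'\cap[r-s+k]|=s-|C\cap[s-k]|.
\]

We must therefore minimize $(s-|C\cap S|)+q(s-|C\cap[s-k]|)$. Suppose that $C$ misses an element of $[s-k]$. Exchanging it for an element of $C\setminus[s-k]$ lowers the second term by $q$ and raises the first by at most $1$. So we may assume $C\supset[s-k]$, and then the second term is $qk$. The remaining $k$ elements of $C$ are chosen freely in $[s-k+1,r]$. The largest possible value of $|C\cap S|$ is thus $(s-k-e)+\min(k,e)$, and the first term becomes $\max(k,e)$.
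\end{proof}

\begin{remark}
By Theorem \ref{main}(ii), the multiplicity on the closed stratum is $(q+1)s$. For $(r,s)=(2,1)$ this recovers the result on Picard surfaces quoted in the introduction.

The divisor $D$ is singular exactly where $k\ge1$ or $e\ge2$. If $i_j=w^{-1}(r+j)$, then $G^w$ has codimension $\sum_j(i_j-j)$ in $G$. So the locus $k\ge1$ has codimension $r-s+1$, and the strata with $k=0$ and $e\ge2$ have codimension at least $4$. By Serre's criterion, the hypersurface $D$ is normal if and only if $r-s\ge2$. Compare \cite{KLR}.
\end{remark}

\section{Decomposition of the long element and Ogus's principle}\label{sec:long}

Choose the highest root $\beta_1$ of an irreducible component of $\Phi$, and pass to the subsystem orthogonal to it. Repeating this gives Kostant's cascade $\beta_1,\dots,\beta_m$ of mutually orthogonal positive roots. The next lemma is contained in \cite[\S5]{Sad23}. We include the short argument.

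\begin{lemma}\label{cascade}
We have $w_0=s_{\beta_1}\cdots s_{\beta_m}$ and $\wt(w_0,1)=\sum_i\beta_i^\vee$.
\end{lemma}

\begin{proof}
Let $S$ be the set of simple roots orthogonal to $\beta_1$. The inversions of $s_{\beta_1}$ are the roots in $\Phi^+\setminus\Phi_S$, so $w_0s_{\beta_1}=w_S$. Each of these roots other than $\beta_1$ pairs to $1$ with $\beta_1^\vee$, so there are $\la2\rho,\beta_1^\vee\ra-1$ of them. Hence $w_0\to w_S$ is a downward edge of weight $\beta_1^\vee$.

By induction we obtain the factorization, together with a path from $w_0$ to $1$ with $m$ edges and weight $\sum_i\beta_i^\vee$. The $\beta_i$ are linearly independent, so $w_0$ has reflection length $m$. No path can therefore be shorter.
\end{proof}

\begin{proposition}\label{ogus}
Suppose that $J=I^*$. Let $\chi=\chi_D$, and let $\mu$ be a dominant cocharacter with centralizer $L_I$.
\begin{enumerate}
\item Every term of the minimum in \eqref{eq:main} equals $\la\chi,\wt(w_0,w)\ra$.
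\item We have $\la\chi,\wt(w_0,w)\ra\le\la w\chi-w_0\chi,\mu\ra$, with equality if $\mu$ is minuscule.
\item If $\Phi$ is irreducible, $D\neq0$ and $\mu$ is not minuscule, the inequality is strict for $w=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Here $I_0^*=I^*$, so $\chi$ vanishes on the coroots of $I^*$. By (M2), the number $o(v,u)$ depends only on the cosets $vW_{I^*}$ and $uW_{I^*}$. Since $zW_{I^*}=w_0W_{I^*}$, part (1) follows from Theorem \ref{minor}.

The function $g\mapsto h_\chi(\dot w_0^{-1}g)$ is left semi-invariant under $P_I$. Let $U_I^-$ be the unipotent radical of the opposite parabolic. Since $P_IU_I^-\dot w$ is dense in $G$, there is $n\in U_I^-$ with $h_\chi(\dot w_0^{-1}n\dot w)\ne0$. The arc $g=\mu(t)^{-1}n\mu(t)\dot w$ is centered at $\dot w$, and
\[
\val h_\chi(\dot w_0^{-1}g)=\la w\chi-w_0\chi,\mu\ra .
\]
By Theorem \ref{minor}, this proves the inequality in (2).

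Along an edge $v\to vs_\beta$, the number $\la v\chi,\mu\ra$ changes by $-\la\chi,\beta^\vee\ra\la v\beta,\mu\ra$. For an upward edge we have $v\beta>0$, so the change is at most $0$. For a downward edge and minuscule $\mu$, it is at most $\la\chi,\beta^\vee\ra$. Summing along a shortest path from $w_0$ to $w$ gives the reverse inequality.

For (3), Lemma \ref{cascade} and the orthogonality of the $\beta_i$ give
\[
\la\chi-w_0\chi,\mu\ra-\la\chi,\wt(w_0,1)\ra=\sum_i\la\chi,\beta_i^\vee\ra\big(\la\beta_i,\mu\ra-1\big).
\]
If $\la\chi,\beta_i^\vee\ra>0$, then $\beta_i\notin\Phi_{I^*}$. Since $-w_0\beta_i=\beta_i$, also $\beta_i\notin\Phi_I$, and so $\la\beta_i,\mu\ra\ge1$. Thus no term is negative. The highest root $\beta_1$ satisfies $\la\chi,\beta_1^\vee\ra>0$ and $\la\beta_1,\mu\ra\ge2$, so the first term is positive.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
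The Picard group of $G$ is finite. After replacing $D$ by a multiple, we may therefore assume that it is the divisor of a regular function $f$. Since $E$ is connected, Rosenlicht's theorem on units shows that $f$ is $E$-semi-invariant. By Proposition \ref{lead}, its leading weight $\chi$ agrees with $\chi_D$ on the coroots. By Theorem \ref{pwz} we have $\mult_w(D)=\ord_{B\dot wB}f$.

Substituting $x=zyz^{-1}$, the right side of \eqref{eq:main} becomes
\[
M=\min_{x\in W_I}\la\chi,\wt(xz,w\varphi(x))\ra .
\]
We first prove that

(a) $\ord_{B\dot wB}f\le M$.

Let $x\in W_I$. By \eqref{eq:semi} we have $f(g)=\lambda(\dot x)f(\dot x^{-1}g\varphi(\dot x))$. Hence, by Proposition \ref{lead}(1), the function
\[
f^x(g)=h_\chi\big((\dot x\dot z)^{-1}g\varphi(\dot x)\big)
\]
is a nonzero multiple of a weight component of $f$. By linear independence of characters, it is a linear combination of right $T$-translates of $f$. The cell $B\dot wB$ is stable under these translations. Therefore
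\[
\ord_{B\dot wB}f\le\ord_{B\dot wB}f^x\le\ord_{B\dot w}f^x=o(xz,w\varphi(x)).
\]
Theorem \ref{minor} now gives (a). Next we prove that

(b) $\ord_{B\dot wB}f\ge M$.

By \S\ref{sec:ord}, there is an arc $g$ centered in $B\dot wB$, with generic point in $G^z$, such that $\val f(g)=\ord_{B\dot wB}f$. Take $i$, $x$ and $g'$ as in Proposition \ref{flag}. As $\lambda(i\dot x)$ is a unit of $\CO$, we have
\[
\val f(g)=\val f(g')=\val h_\chi\big((\dot x\dot z)^{-1}g_1\big),\qquad\text{where } g_1=i^{-1}g\,\varphi(i)\varphi(\dot x).
\]
The arc $g_1$ is centered in $B\dot wB\varphi(\dot x)$. By \eqref{eq:bruhat}, its center lies in the Bruhat cell of $w\varphi(x')$ for some $x'\le x$. Since $z\in{}^IW$, we also have $x'z\le xz$. Theorem \ref{minor} and \eqref{eq:mono} give
\[
\val f(g)\ge\la\chi,\wt(xz,w\varphi(x'))\ra\ge\la\chi,\wt(x'z,w\varphi(x'))\ra\ge M .
\]
This proves (b), and with it \eqref{eq:main}.

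Part (i) now follows from Proposition \ref{ogus}, and the formula in part (ii) from Proposition \ref{unitary}. That formula is positive for every $w\ne z$, so $D_{\alpha_s}$ is indeed the whole complement of the open stratum.
\end{proof}

\begin{remark}
Multiplicities are additive in $D$. So an element $y$ that attains the minimum in \eqref{eq:main} for $\sum_\alpha D_\alpha$ attains it for every effective $E$-stable divisor at once. Our method concerns divisors only. It does not give the multiplicities of the closures of strata of higher codimension.
\end{remark}

\end{document}
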